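\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Worst-Case Mixing of the Burnside Process on P\'olya Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Burnside process of Bartholdi and Diaconis is a Markov chain on P\'olya trees with $n$ vertices whose stationary distribution is uniform. We prove that it mixes in $(\log n)^{O(1)}$ steps from every initial tree, including the star and all other highly symmetric trees. We also show that order $\log n$ steps are necessary. The proof follows the tree of fixed points of the current automorphism, and shows that it grows until the chain is close to equilibrium.
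\end{abstract}

\maketitle

\section{Introduction and main results}

A finite group acting on a finite set splits it into orbits, and it is often difficult to choose one of them uniformly at random. Jerrum \cite{Je} proposed a Markov chain for this task, the \emph{Burnside process}. From the current element it moves to a uniform group element fixing it, and from there to a uniform element fixed by that group element. The induced chain on orbits has the uniform stationary distribution.

The best understood case is the action of the symmetric group on the positions of a word, see Aldous and Fill \cite{AF}, Diaconis \cite{Di}, Diaconis, Lin and Ram \cite{DLR}, and Feng and Paguyo \cite{FP}. Mixing times are also known for a few other actions, see for example Paguyo \cite{Pa} and Howes \cite{Ho}. Goldberg and Jerrum \cite{GJ} showed that the process can be slow, so each action needs its own analysis.

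Here we consider the symmetric group acting on rooted trees with vertex set $\{1,\dots,n\}$. The orbits are the \emph{P\'olya trees}, and we denote their set by $\cA_n$. Bartholdi and Diaconis \cite{BD} implemented this chain, used it for simulations, and named the analysis of its running time as an open problem. Let $K$ be its kernel on $\cA_n$, let $\mathsf U_n$ be the uniform distribution, and put
\[
d_n(t)=\max_{A\in\cA_n}\|K^t(A,\cdot)-\mathsf U_n\|_{\mathrm{TV}}.
\]
Our main result is that a polylogarithmic number of steps suffices, whatever the initial tree.

\begin{theorem}\label{te:main}
There is an absolute constant $C$ such that $d_n(\lceil(\log n)^C\rceil)\to0$ as $n\to\infty$.
\end{theorem}

By submultiplicativity, $O((\log n)^C\log(1/\epsilon))$ steps bring the distance below $\epsilon$. To our knowledge, the only earlier upper bounds are those of Chen \cite{Ch} for arbitrary group actions, which are at least exponential in $n$ here. Stufler \cite{St} recently noted that no rigorous mixing bound was available for this chain. He gave an exact linear-time sampler for P\'olya trees by a different method, and Fusy and Pivoteau \cite{FuP} gave an asymptotically uniform one. These results do not concern the Burnside process.

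Our second result shows that no bounded number of steps is enough.

\begin{theorem}\label{te:lower}
We have $\liminf_{n\to\infty}d_n(\lfloor(\log n)/40\rfloor)\ge 3/4$.
\end{theorem}

Hence the worst-case mixing time is $(\log n)^{\Theta(1)}$. We do not determine the exponent. The value of $C$ given by our proof is large, and we expect the true order to be $\log n$.

\subsection*{Methods}
Panagiotou and Stufler \cite{PS} discovered that a uniform P\'olya tree consists of a large Galton--Watson tree, formed by the fixed points of a random automorphism, with small forests attached; see also \cite{GJW}. We use this decomposition away from equilibrium. After any step of the chain, the fixed points span a uniform labelled tree, which is a conditioned Poisson Galton--Watson tree. Now, however, this tree may be tiny and the forests may be huge.

We show that the randomness of the fixed tree makes its large branches asymmetric, regardless of what is attached to them. Long cycles that land on it are therefore separated from each other and break into shorter ones. This leaves local statistics that are very unlikely for the time-reversed chain, and such statistics can occur only a limited number of times before the trees become more complex. The time-reversal inequality behind this is in the spirit of Jarzynski's identity \cite{Ja} and of the entropy method of Guo, Papanicolaou and Varadhan \cite{GPV}. Near equilibrium we conclude with a weak Poincar\'e inequality in the sense of R\"ockner and Wang \cite{RW}.

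\subsection*{Outline}
Section~\ref{sec:chain} defines the chain and proves the time-reversal inequality. Section~\ref{sec:prelim} collects the combinatorial preliminaries. Section~\ref{sec:inv} studies a uniform tree that is invariant under an arbitrary permutation. The main theorems are proved in Section~\ref{sec:main}.

\section{The Burnside process}\label{sec:chain}

\subsection{Definition and notation}
The \emph{shape} of a rooted labelled tree is its isomorphism class. The Burnside process is the sequence $T_0,\sigma_0,T_1,\sigma_1,\dots$ in which $\sigma_s$ is uniform in $\Aut(T_s)$, and $T_{s+1}$ is uniform among the $\sigma_s$-invariant rooted trees on $\{1,\dots,n\}$. We write $A_s$ for the shape of $T_s$, $X_s$ for the cycle type of $\sigma_s$, and $y_s$ for its number of fixed points. In \cite{BD} the root always has label $1$, which gives the same chain $(A_s)$.

A \emph{type} is a vector $x=(x_d)_{d\ge1}$, where $x_d$ counts the cycles of length $d$ and $y:=x_1\ge1$. We write $\PP_x,\EE_x$ for the law of a uniform tree $T$ invariant under a given permutation $\sigma$ of type $x$. Let $w(x)$ be the number of such trees divided by $\prod_d d^{x_d}x_d!$.

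In the stationary regime, both $(T_s,\sigma_s)$ and $(T_{s+1},\sigma_s)$ are uniform among the pairs $(T,\sigma)$ with $\sigma\in\Aut(T)$. The kernel $K$ is symmetric, and $(X_s)$ is a reversible chain (the dual chain of \cite{Fe}) with stationary law
\[
\pi(x)=w(x)/|\cA_n|.\qquad\text{We set}\quad V(x)=-\log\pi(x).
\]

Throughout, $n$ is large, $\La=\lceil\log n\rceil$ and $L=\La^2$. We write $f\lesssim g$ if $f\le\La^Cg$ for some constant $C$, and $\tilde O(g)$ for a quantity whose absolute value is $\lesssim g$. A quantity is \emph{negligible} if it is smaller than every power of $1/n$. The letters $c,C$ denote positive constants.

\subsection{Time reversal}
A \emph{test} is a function $\varphi(T,\sigma)$, invariant under relabelling, such that for every $T$ the average of $e^{\varphi(T,\cdot)}$ over $\Aut(T)$ is at most $1$. Convex combinations of tests are tests, by H\"older's inequality. So is the product of a test with the indicator of a set of shapes. We put $\bar\varphi(x)=\EE_x[\varphi(T,\sigma)]$.

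\begin{lemma}\label{le:budget}
Let $\varphi$ be a test that vanishes unless the shape of $T$ lies in $\cB\subset\cA_n$, and let $\tau\le t$ be a stopping time for $(X_s)$. Then $\EE\sum_{s<\tau}\bar\varphi(X_s)$ is at most $\log(1+t|\cB|)$ if the chain starts from a given tree. It is at most $\log(1+te^{V(x)})$ if the chain starts from a given type $x$.
\end{lemma}

\begin{proof}
Let $\Phi_s=\sum_{r\le s}\varphi(T_{r+1},\sigma_r)$. In the stationary regime, $\sigma_r$ is uniform in $\Aut(T_{r+1})$ given $T_{r+1}$ and everything after it. Integrating out $\sigma_0,\sigma_1,\dots$ in this order yields $\EE[e^{\Phi_s};A_{s+1}\in\cB]\le|\cB|/|\cA_n|$. Conditioning on $A_0=A$ multiplies this bound by $|\cA_n|$, and conditioning on $X_0=x$ multiplies it by $e^{V(x)}$. By considering the last $s<\tau$ with $A_{s+1}\in\cB$, we see that
\[
e^{\Phi_{\tau-1}}\le1+\sum_{s<t}e^{\Phi_s}\one(A_{s+1}\in\cB).
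\]
Jensen's inequality completes the proof, since $\EE\Phi_{\tau-1}=\EE\sum_{s<\tau}\bar\varphi(X_s)$.
\end{proof}

\section{Combinatorial preliminaries}\label{sec:prelim}

\subsection{Uniform automorphisms}
We count a vertex among its own ancestors and descendants. Two siblings are \emph{twins} if their subtrees have the same shape. This partitions the children of each vertex into \emph{classes}. The \emph{period} of a vertex under $\sigma$ is the length of its cycle. It is a multiple of the period of its parent.

If $v$ has period $e$, then $\sigma^e$ permutes each class of children of $v$. The group $\Aut(T)$ is an iterated wreath product. Hence, when a uniform automorphism is explored from the root downwards, these permutations (one for each cycle and each class) are independent and uniform. This has two consequences.
\begin{enumerate}[(W1)]
\item If the non-root ancestors of $v$ lie in classes of sizes $k_1,\dots,k_h$, then the orbit of $v$ under $\Aut(T)$ has size $\prod k_i$. The period of $v$ is distributed like $\prod U_i$, with independent $U_i$ uniform on $\{1,\dots,k_i\}$.
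\item Suppose that each class is given a function $h$ of its permutation, in a way that does not depend on labels, and that $e^h$ has mean at most $1$ for a uniform permutation. Then the sum of $h$ over all classes whose parent is fixed is a test.
\end{enumerate}
We also use that the cycle counts $C_k$ of a uniform permutation of $m$ points satisfy
\begin{equation}\label{eq:fact}
\EE\prod_k(C_k)_{j_k}=\one\Big(\sum_kkj_k\le m\Big)\prod_kk^{-j_k},
\end{equation}
where $(\cdot)_j$ is the falling factorial; see \cite[Lem.~1.1]{ABT}.

Let $\orb(A)$ be the number of vertex orbits of $A$, and let $\cB_k=\{A\in\cA_n:\orb(A)\le k\}$. A shape is determined by listing the parent orbit and the class size of each orbit, so
\begin{equation}\label{eq:Bk}
|\cB_k|\le n^{3k}.
\end{equation}
The next lemma views fixed points as a branching process, as in Ab\'ert and Vir\'ag \cite{AV}.

\begin{lemma}\label{le:pz}
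A uniform automorphism of $A\in\cA_n$ has at least $\orb(A)/2$ fixed points with probability at least $1/(8\La)$.
\end{lemma}

\begin{proof}
The number of fixed points in a given orbit is a generation size of a branching process with offspring mean $1$. The offspring variance is $1$ at the at most $\log_2n$ levels with $k_i\ge2$, and $0$ at the others. So this number has mean $1$ and second moment at most $2\La$. By Minkowski's inequality, the total has mean $\orb(A)$ and second moment at most $2\La\orb(A)^2$. Now apply the Paley--Zygmund inequality.
\end{proof}

\subsection{Invariant trees}
For a type $x$ put
\[
m_d=dx_d,\qquad S_d=\sum_{e\mid d}m_e,\qquad\mu_d=S_d-m_d,\qquad r_d=m_d/S_d.
\]
A $\sigma$-invariant tree is determined by the parents of one representative of each cycle. We use the Pr\"ufer code of \cite[Sec.~3.1]{BD}, which gives the following description under $\PP_x$. The choices for different cycle lengths are independent. The fixed points span a uniform rooted labelled tree, whose list of parents is distributed like $y-1$ independent uniform fixed points. If $d\ge2$ and $x_d\ge1$, the list of parents of the $d$-cycles is distributed like $x_d$ independent letters. Of these, $x_d-1$ are uniform among the $S_d$ points with period dividing $d$, and one is uniform among the $\mu_d$ such points with period less than $d$. In particular,
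\begin{equation}\label{eq:w}
w(x)=\frac1y\prod_{d\ge2}\frac{\mu_d}{S_d}\prod_{d\ge1}\frac{(S_d/d)^{x_d}}{x_d!}.
\end{equation}

An \emph{entry cycle} is a cycle whose parent has smaller period. If $d\ge2$ and $x_d\ge1$, there are $1+\Bin(x_d-1,\mu_d/S_d)$ entry cycles of length $d$. Given everything else, their parents are independent and uniform among the $\mu_d$ possibilities.

Since $j^j/j!\ge2^{j-1}$, a type with $N$ cycles of $k$ different lengths satisfies
\begin{equation}\label{eq:wlow}
w(x)\ge2^N(2n)^{-k}.
\end{equation}

\subsection{Enumerative properties}
By P\'olya \cite{Po} and Otter \cite{Ot}, the series $\cA(z)=\sum|\cA_n|z^n$ has radius of convergence $\rho\approx0.338$, and
\[
\cA(z)=z\exp\Big(\sum_{k\ge1}\cA(z^k)/k\Big),\qquad\cA(\rho)=1,\qquad|\cA_n|\sim cn^{-3/2}\rho^{-n}.
\]
Comparison with the Catalan numbers gives $z\le\cA(z)\le1.2z$ for $0\le z\le e^{-2}$. Thus the numbers $r_d^*=\cA(\rho^d)$ satisfy $\sum_{d\ge2}r_d^*\le1/4$. We write $\Poi(j;\nu)=e^{-\nu}\nu^j/j!$ and $\nu_d=r_d^*S_d/d$.

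\begin{proposition}\label{pro:pi}
Every type $x$ satisfies $V(x)\le2n$ and
\begin{equation}\label{eq:prod}
\rho^nw(x)=\frac1y\prod_{d\ge2}\frac{\mu_d}{S_d}\prod_{d\ge1}\Poi(x_d;\nu_d).
\end{equation}
Moreover, under $\pi$ there is a cycle longer than $U\ge1$ with probability $O(n^{5/2}\rho^U)$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{eq:wlow}, as there are at most $\sqrt{2n}$ different lengths. The functional equation gives $\prod_d(r_d^*)^{x_d}=\rho^n\exp(\sum_j\nu_j)$, which turns \eqref{eq:w} into \eqref{eq:prod}. Finally, by \eqref{eq:w}, deleting a longest cycle divides $w$ by at most $en$. Hence the longest cycle has length $d\ge2$ with probability at most $en|\cA_{n-d}|/|\cA_n|=O(n^{5/2}\rho^d)$.
\end{proof}

\section{Random invariant trees}\label{sec:inv}

A point or cycle is \emph{short} if its period is at most $L$, and \emph{long} otherwise. The short points span a subtree containing the root. We let $G=G(x)$ be the number of short points and $M=M(x)=n-G$.

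\subsection{No shape is likely}
The following bound holds whatever is attached to the points of small period.

\begin{lemma}\label{le:shape}
Let $k\ge1$, and let $x^{\le k}$ be obtained from $x$ by deleting the cycles longer than $k$. Under $\PP_x$, given the parents of all points of period greater than $k$, any shape $A$ has probability at most $1/w(x^{\le k})$.
\end{lemma}

\begin{proof}
The conditioning attaches to each point $v$ of period at most $k$ a known multiset $F(v)$ of branches. The tree on these points is still uniform among the invariant ones. We must show that at most $Z=\prod_{d\le k}d^{x_d}x_d!$ of them result in the shape $A$.

For each $d\le k$, place the $d$-cycles in a queue in uniform random order, and mark a uniform point in each. We build a tree by processing tasks $(v,B)$, meaning that the subtree at $v$ is to have shape $B$. The first task consists of the first fixed point and $A$. To process $(v,B)$, where $v$ has period $e$, remove $F(v)$ from the branches of $B$. For each remaining shape $B'$, with multiplicity $m$ say, draw a uniform permutation of $m$ points. For each of its cycles, of length $j$ say, take the next cycle from queue $ej$. Make its marked point $v'$ a child of $v$, extend this equivariantly, and create the task $(v',B')$. All of this is done in a fixed order, and the procedure fails if a step is impossible.

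Consider an invariant tree that results in $A$, and suppose that the procedure agrees with it so far. Let the children of $v$ with shape $B'$ and period at most $k$ meet $C_j$ cycles of length $ej$, for each $j$. The drawn permutation has these cycle counts with probability $\prod_j(j^{C_j}C_j!)^{-1}$. If $q_j$ cycles remain in queue $ej$, then the right cycles come next, with their marked points among the children of $v$, with probability $\prod_jC_j!\,(j/(ej))^{C_j}/(q_j)_{C_j}$. The product of these probabilities over all steps, together with $1/y$ for the root, is $1/Z$. As different trees are disjoint outcomes, there are at most $Z$ of them.
\end{proof}

We take $k=1$ and use that $K$ is doubly stochastic. If the chain starts from a type with $y\ge g$ fixed points, then for all $s\ge1$ and all $A$,
\begin{equation}\label{eq:flat}
\PP(A_s=A)\le y!/y^{y-1}\le2n\,2^{-g}.
\end{equation}
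If $g\ge20\La$, then \eqref{eq:Bk} and a union bound give
\begin{equation}\label{eq:floor}
\PP\big(\orb(A_s)\le g/(10\La)\text{ for some }1\le s\le n\big)\le2n^{-4}.
\end{equation}
Thus a single large tree of fixed points keeps the number of orbits large for a long time.

Call a short vertex \emph{large} if it is the root or has at least $\La^6$ short descendants.

\begin{lemma}\label{le:rigid}
Uniformly in $x$, the following hold under $\PP_x$ except with negligible probability.
\begin{enumerate}[i)]
\item No large vertex has a twin outside its own cycle.
\item No vertex has more than $\La^6$ short children.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be a short point of period $e$. Condition on its set $D$ of descendants, and on the parents of the cycle of $u$ and of all points not descending from this cycle. This determines the subtrees of all siblings of $u$ outside its cycle. The subtree of $u$ is uniform among the $\sigma^e$-invariant trees on $D$ with root $u$. If $u$ is large and not the root, then $\sigma^e$ has at least $\La^4$ cycles of length at most $L/e$ in $D$. Prescribing the root costs a factor of at most $n$ in Lemma~\ref{le:shape}. So by \eqref{eq:wlow} any shape has probability at most $n(2n)^L2^{-\La^4}$. A union bound over $u$ and its siblings proves i).

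By the Pr\"ufer code, the number of $d$-cycles whose parent lies in a given cycle is dominated by $1$ plus a binomial variable with mean at most $1$. It exceeds $\La^2$ with negligible probability. Summing over $d\le L$ proves ii).
\end{proof}

\subsection{Long cycles break up}
Let $\Gamma(x)$ be the expected number of long cycles with a short parent, and let $Y(x)$ be the expected number of long cycles with a fixed parent. The parents of entry cycles are uniform, so
\begin{equation}\label{eq:YG}
Y(x)\ge\Gamma(x)\,y/G.
\end{equation}

A long cycle may attach to another long cycle whose length divides its own, and may then become longer in the next step. We avoid this by following only the long points of smallest period.

\begin{lemma}\label{le:frag}
Let $\ell\ge1$ be an integer and $\gamma\ge\La^6\ell$. Start the chain from a type with $y\ge\gamma$ and $M\ge\ell$. With probability at least $1/2$ there is a time $s\le100\La$ such that $y_s\ge\gamma/2$ and
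\[
\Gamma(X_s)>\ell/\La^{20}\qquad\text{or}\qquad y_{s+1}<(1-\La^{-2})y_s.
\]
\end{lemma}

\begin{proof}
List the logarithms of the periods of all long points in increasing order as $\psi_1,\dots,\psi_M$. Put $\psi_i=10\La$ for $i>M$, and let $\Psi(x)=\ell^{-1}\sum_{i\le\ell}\psi_i$. We claim that if
\begin{equation}\label{eq:cond}
y\ge\gamma/2,\qquad M\ge\ell/2,\qquad\Gamma(x)\le\ell/\La^{20},
\end{equation}
then one step of the chain decreases the expectation of $\Psi$ by at least $1/7$.

We first try to assign distinct points $v_i$ of period $e^{\psi_i}$ to the indices $i\le\min(\ell,M)$, using only points in entry cycles. Suppose that $n_d\ge1$ of these indices require period $d$. Put $j=\lceil n_d/d\rceil$, so that $(j-1)d\le n_d\le\ell$. The number $R$ of entry cycles of length $d$ satisfies
\begin{equation}\label{eq:entry}
\EE(j-R)^+\le16(j-1)\sqrt{\ell/y}.
\end{equation}
To see this, we may assume $j\ge2$. If $m_d\le\sqrt{\ell y}$, then each of the first $j-1$ trials in $R-1$ fails with probability $r_d\le\sqrt{\ell/y}$. Otherwise $R-1$ has mean at least $\sqrt{\ell y}/(4d)\ge(j-1)\sqrt{y/\ell}/4$, and \eqref{eq:entry} follows from Chebyshev's inequality.

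So the expected number of unassigned indices is $O(\ell\La^{-3})$. We also discard the index $i$ if the parent of $v_i$ is long. This has probability at most $\ell/y$, because at most $\ell$ long points have smaller period than $v_i$. Next we discard $i$ if the period of $v_i$ is at most $\La^{17}$. This affects at most $\La^{17}\Gamma(x)\le\ell\La^{-3}$ further indices on average.

The \emph{anchor} of a vertex is its nearest large ancestor. A \emph{cell} is the set of short points whose anchors lie in a given cycle. Cells are $\sigma$-invariant and depend only on the tree of short points. Under Lemma~\ref{le:rigid}\,ii) they have at most $L(1+\La^{12})\le\La^{15}$ points. We discard $i$ if another long cycle has its parent in the same cell as the parent of $v_i$. Given which long cycles have short parents, each chooses independently and uniformly among at least $y$ points. So on average this removes at most $\ell\La^{15}\Gamma(x)/y$ indices. Finally, we discard all indices if Lemma~\ref{le:rigid} fails. In total we lose $O(\ell\La^{-3})$ indices in expectation.

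Let $i$ be a remaining index, and let $v_i$ have period $d$. By Lemma~\ref{le:rigid}\,i) and induction on the depth, the $\Aut(T)$-orbit of every large vertex is its cycle. Thus all points in the orbit of $v_i$ have their anchors in the same cycle. A short point in this orbit lies in the corresponding cell. A long one descends from the cycle of $v_i$ and has the same depth as $v_i$, so it lies in that cycle. Hence the orbit has at most $d+\La^{15}$ points.

Now apply (W1). If $U$ is uniform on $\{1,\dots,k\}$ with $k\ge2$, then $\EE\log U\le\log k-\frac12\log2$. Therefore the logarithm of the new period of $v_i$ has mean at most $\psi_i-1/3$. The class of $v_i$ has at least $d/L$ elements, so the new period is at most $L$ with probability at most $L^2/d\le\La^{-13}$. We obtain an upper bound for the new value of $\Psi$ by using the points $v_i$ that remain long, and charging $10\La$ for every other index. The expected change is at most $-1/6+O(\La^{-2})$, which proves the claim.

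Let $\theta$ be the first time at which \eqref{eq:cond} fails. Then $\Psi(X_{s\wedge\theta})+(s\wedge\theta)/7$ is a nonnegative supermartingale with initial value at most $\La$. So $\PP(\theta>100\La)\le0.07$. Moreover, $M<\ell/2$ implies $\Psi\ge5\La$, so this occurs at time $\theta$ with probability at most $1/5$. Otherwise either $y_\theta\ge\gamma/2$ and $\Gamma(X_\theta)>\ell/\La^{20}$, or $y_\theta<\gamma/2$. In the latter case $y_{s+1}<(1-\La^{-2})y_s$ for some $s<\theta$, since $(1-\La^{-2})^{100\La}>1/2$.
\end{proof}

\subsection{Stars}
For $d\ge2$, a \emph{$d$-star} is a non-root vertex with exactly $d$ children, all of which are leaves. Let $a_d$ count the fixed $d$-stars whose leaves form a single cycle. Let $b_d$ count those whose leaves have cycle lengths $d-1$ and $1$. A uniform permutation of the leaves has these two forms with probabilities $p_d=1/d$ and $q_d$, where $q_2=1/2$ and $q_d=1/(d-1)$ for $d\ge3$. Put
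\[
\bar a_d=\EE_xa_d,\qquad\bar b_d=\frac{p_d}{q_d}\EE_xb_d,\qquad z_d=r_d\exp\Big(-\sum_{k\ge1}r_{dk}/k\Big).
\]
The last definition includes $d=1$, where $r_1=1$ and hence $z_1\le1/e$.

\begin{lemma}\label{le:stars}
Uniformly for $y\ge n/\La^9$ and $2\le d\lesssim1$,
\[
\bar a_d=p_dyz_1z_d\,(1+\tilde O(1/n)),\qquad\bar b_d=p_dyz_1^2z_{d-1}\,(1+\tilde O(1/n)).
\]
Moreover, $\Var_xa_d\lesssim\EE_xa_d$ and $\Var_xb_d\lesssim\EE_xb_d$.
\end{lemma}

\begin{proof}
Let $s$ be the cycle type of a star counted by $a_d$, including its centre. Deleting $j\in\{1,2\}$ such stars and recording their parents gives
\[
\EE_x(a_d)_j=p_d^j\,(y-js_1)^j\,w(x-js)/w(x),
\]
where $w$ vanishes on vectors with a negative entry. The same holds for $b_d$, with $q_d$ and the corresponding $s$.

Removing cycles of type $s$, with total length $\lesssim1$, decreases $S_i$ by $\sum_{e\mid i}es_e$. We have $S_i\ge y$ and $\sum_im_i\le n$. Expanding the logarithm of \eqref{eq:w} therefore yields
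\[
\frac{w(x-s)}{w(x)}=(1+\tilde O(1/n))\prod_e\frac{e^{s_e}(x_e)_{s_e}}{S_e^{s_e}}\exp\Big(-s_e\sum_{k\ge1}r_{ek}/k\Big),
\]
where $e$ ranges over cycle lengths. This gives the means. Since $(x_e)_{2j}\le((x_e)_j)^2$, it also gives $\EE_x(a_d)_2\le(1+\tilde O(1/n))(\EE_xa_d)^2$, and likewise for $b_d$. The variance bounds follow, as the means are at most $n$.
\end{proof}

We measure the imbalance of the stars by
\[
J(x)=\max_{2\le d\le L}\big(\bar a_d^{1/2}-\bar b_d^{1/2}\big)^2.
\]

\begin{lemma}\label{le:pl}
If $y\ge n/\La^9$, then $V(x)\lesssim1+M(x)+J(x)$.
\end{lemma}

\begin{proof}
As $V\le2n$, we may assume $M\le y$. Then $\sum_kr_k/k\le2+\log L$, so $z:=z_1\ge1/(e^2L)$. Put
\[
h=\max_{2\le d\le L}|\sqrt{z_d}-\sqrt{zz_{d-1}}|,\qquad\epsilon=h+(M+1)/y.
\]
Lemma~\ref{le:stars} gives $n\epsilon^2\lesssim1+M+J$. So we may also assume that $\epsilon$ is smaller than any prescribed power of $1/\La$. Since $z\le1/e$, we have $|\sqrt{z_d}-z^{d/2}|\le3h$ for $d\le L$.

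For $d\ge2$ let $\tilde r_d=\cA(z^d)\le0.17$ and $\delta_d=|\sqrt{r_d}-\sqrt{\tilde r_d}|$. For $d\ge1$ let $s_d=\sum_{k\ge2}r_{dk}/k$, and define $\tilde s_d$ in the same way from $\tilde r$. Then
\[
|s_d-\tilde s_d|\le\epsilon+2\sum_{2\le k\le L/d}\delta_{dk}/k.
\]
Let $f(u)=ue^{-u^2/2}$. The definition of $z_d$ and the functional equation for $\cA$ say that
\[
f(\sqrt{r_d})=\sqrt{z_d}\,e^{s_d/2},\qquad f(\sqrt{\tilde r_d})=z^{d/2}e^{\tilde s_d/2}.
\]
The function $f$ is concave and strictly increasing on $[0,1]$, and $\tilde r_d$ is bounded away from $1$. Hence the left-hand sides differ by at least $c\delta_d$. As long as $|s_d-\tilde s_d|\le1$, we conclude that
\[
\delta_d\le C\Big(\epsilon+\sum_{2\le k\le L/d}\delta_{dk}/k\Big).
\]
Choose a constant $\kappa$ with $C\sum_{k\ge2}k^{-1-\kappa}\le1/2$. Downward induction on $d$ gives $\delta_d\le2C\epsilon(L/d)^\kappa$ for $2\le d\le L$. The condition $|s_d-\tilde s_d|\le1$ holds at each step because $\epsilon$ is small.

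Next, $\log z=-1-s_1$. So the function $u\mapsto\log u+1+\sum_{k\ge2}\cA(u^k)/k$ has the value $\tilde O(\epsilon)$ at $z$. It vanishes at $\rho$ and has derivative at least $1$ on $(0,1/e]$. Thus $|z-\rho|\lesssim\epsilon$, and consequently
\[
|\sqrt{r_d}-\sqrt{r_d^*}|\lesssim\epsilon\qquad(2\le d\le L).
\]

Finally, $\pi(x)\ge\rho^nw(x)$, and we estimate the negative logarithm of each factor in \eqref{eq:prod}. The factor $1/y$, the ratios $\mu_d/S_d$ and the term $d=1$ contribute $O(\La+n/y)$. Note that $x_d/\nu_d=r_d/r_d^*\le\rho^{-d}$. Hence for $2\le d\le L$,
\[
-\log\Poi(x_d;\nu_d)\le CL(\sqrt{x_d}-\sqrt{\nu_d})^2+C\La\lesssim1+n\epsilon^2.
\]
For $d>L$ the contribution is at most $\nu_d+2m_d$, and these sum to at most $1+2M$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\subsection{Three tests}
Let $32\le t\le n$ be an integer. We observe the chain during \emph{runs} of two kinds. Each run has a set of shapes $\cB$, a stopping time $\tau$, a level $\gamma$ and a budget $\beta$.
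\begin{enumerate}[I.]
\item Let $1\le\gamma\le n/\La^8$, and start from any tree. Put $\cB=\cB_{\gamma\La^3}$ and $\beta=4\gamma\La^4$. Let $\tau$ be the minimum of $t$ and the first $s$ such that, under $\PP_{X_s}$, the shape lies outside $\cB$ with probability greater than $t^{-2}$.
\item Let $t\le v\le2n$, and start from any type with $V\le2v$. Put $\cB=\cA_n$, $\beta=4v$ and $\gamma=n/\La^9$. Let $\tau$ be the minimum of $t$ and the first $s$ with $V(X_s)\le v$.
\end{enumerate}
In both cases, Lemma~\ref{le:budget} and \eqref{eq:Bk} give
\begin{equation}\label{eq:budget}
\EE\sum_{s<\tau}\bar\varphi(X_s)\le\beta
\end{equation}
for every test $\varphi$ vanishing outside $\cB$. Call $s$ a \emph{drop} if $y_s\ge\gamma/2$ and $y_{s+1}<(1-\La^{-2})y_s$. The constants in this subsection and the next do not depend on $t$, $\gamma$ or $v$.

\begin{lemma}\label{le:tests}
The following hold for every run.
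\begin{enumerate}[i)]
\item We have $\EE\sum_{s<\tau}Y(X_s)\lesssim\beta$.
\item If $\gamma\ge\La^{15}$, then the expected number of drops $s<\tau$ is $\lesssim1$.
\item If the run is of kind II, then $\EE\sum_{s<\tau}J(X_s)\lesssim v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with i). For a permutation of a class with $m$ elements, put $N_j=\sum_{k\ge j}C_k$. With $\eta=\La^{-2}$, let
\[
h_j=\eta\big(N_j-\tfrac32C_1N_{j-1}\big),\qquad j\ge3.
\]
We check that $\EE e^{h_j}\le1$ for a uniform permutation. This is clear if $m<j$. Otherwise let $a=\EE N_j\le\La$. By \eqref{eq:fact} we have $\EE[C_1N_{j-1}]\ge a$ and $\EE N_{j-1}\le3a$. The functions $N_j^2e^{\eta N_j}$ and $C_1^2N_{j-1}^2e^{\eta N_j}$ are nonnegative combinations of products of falling factorials. So by \eqref{eq:fact} their means are at most those for independent Poisson variables, which are $O(\La a)$. Using $e^h\le1+h+h^2e^{h^+}$, we get $\EE e^{h_j}\le1-\eta a/2+O(\eta^2\La a)\le1$.

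By (W2), the sum $\varphi_j$ of $h_j$ over the classes with fixed parent is a test. Let $Y_j$ be the number of cycles of length at least $j$ with fixed parent. We claim that
\begin{equation}\label{eq:phij}
\bar\varphi_j(x)\ge\eta\big(\EE_xY_j-\tfrac34\EE_xY_{j-1}\big).
\end{equation}
It suffices to show the following: given that a cycle of length at least $2$ has a fixed parent, the expected number of its fixed twins is at most $1/2$.

Condition on all other parents, and delete the cycle with its descendants. Let $B$ be the shape of the deleted branches. Reattaching them at a fixed point does not alter the subtrees of the other children of that point. So the conditional expectation is $1/y$ times the number of fixed non-root vertices whose subtree in the reduced tree has shape $B$. None of these vertices descends from another. Their number is therefore at most the number of leaves of the fixed tree, which has mean $y(1-1/y)^{y-1}\le y/2$ if $y\ge2$. If $y=1$ there are none. This proves \eqref{eq:phij}.

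Let $\alpha_j=\frac15(\frac45)^{L-j}$, and put $\varphi=\sum_{j=3}^L\alpha_j\varphi_j$ and $Y^*=\sum_{j=3}^L\alpha_jY_j$. Then $\varphi$ is a test, $\varphi\le\eta Y^*$, and $\EE_xY^*\ge Y(x)/5$. Summing \eqref{eq:phij} gives
\[
\bar\varphi(x)\ge\eta\big(\EE_xY^*/16-\alpha_3n\big),
\]
and $\alpha_3n$ is negligible. By the Pr\"ufer code, $Y^*$ is a sum of independent variables in $[0,1]$. Hence $\EE_x[(Y^*)^2]\le(\EE_xY^*+1)^2$. At times $s<\tau$ the next shape leaves $\cB$ with probability at most $t^{-2}$. By the Cauchy--Schwarz inequality, the test $\varphi\one_\cB$ then has conditional mean at least $\eta(Y(X_s)/160-2/t)$. Now i) follows from \eqref{eq:budget}.

We proceed with ii). Call a vertex \emph{rigid} if all automorphisms of $T$ fix it. For $\sigma\in\Aut(T)$, let
\[
\hat y(\sigma)=\#\{\text{rigid vertices}\}+\sum_u\min\big(\La^6,\#\{\text{fixed descendants of }u\}\big),
\]
where $u$ ranges over the fixed non-rigid children of rigid vertices. Then $\hat y$ is at most the number of fixed points. By Lemma~\ref{le:rigid}\,i), we have $\hat y(\sigma_s)=y_s$ in $T_{s+1}$, except with negligible probability.

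For uniform $\sigma$, let $\hat m=\hat m(T)$ be the mean of $\hat y$. The classes contribute independently. Each contributes a sum $\Xi$ of $C_1$ independent copies of some variable $\xi\in[1,\La^6]$. By \eqref{eq:fact}, for $0\le\theta\le\La^{-6}$,
\[
\EE\Xi=\EE\xi,\qquad\EE e^{\theta\Xi}\le\exp(\EE e^{\theta\xi}-1),\qquad\EE\Xi^2\le2\La^6\,\EE\Xi.
\]
Consequently $\EE e^{\pm\theta(\hat y-\hat m)}\le\exp(\theta^2\La^6\hat m)$. Take $\epsilon=\La^{-3}$, $\theta=\epsilon/(2\La^6)$ and $\lambda=\gamma/\La^{13}\ge\La^2$. Then the event
\[
E=\{\hat y\ge\max(\gamma/2,(1+\epsilon)\hat m)\}
\]
has probability at most $e^{-\lambda}$. If $\hat m\ge\gamma/4$, the same bound holds for $\{\hat y\le(1-\epsilon)\hat m\}$.

Applying the last bound to $\sigma_{s+1}$, we see that, except with negligible probability, a drop at time $s$ forces $E$ to hold for $(T_{s+1},\sigma_s)$. The function $(\frac\lambda2\one_E-e^{-\lambda/2})\one_\cB$ is a test. So by \eqref{eq:budget}, the expected number of $s<\tau$ for which $E$ holds and $A_{s+1}\in\cB$ is at most $2(\beta+1)/\lambda\lesssim1$. The expected number of $s<\tau$ with $A_{s+1}\notin\cB$ is at most $1/t$. This proves ii).

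For iii), let $2\le d\le L$ and $|\theta|\le1/2$. By (W2),
\[
\varphi_{d,\theta}=a_d\log(1+\theta)+b_d\log(1-\theta p_d/q_d)
\]
is a test. Its mean under $\PP_x$ is at least $\theta(\bar a_d-\bar b_d)-\theta^2(\bar a_d+\bar b_d)$. For a suitable $d$ and a suitable multiple $\theta$ of $1/n$, this is at least $J(x)/4-1$. The logarithm of the average of $e^{\varphi_{d,\theta}}$ over all such pairs $(d,\theta)$ is again a test, and its mean is at least $J(x)/4-3\La$. Now \eqref{eq:budget} gives iii), since $t\le v$.
\end{proof}

\subsection{Runs end quickly}

\begin{proposition}\label{pro:run}
There is an integer constant $C_0$ such that for every run of kind I, and for every run of kind II with $v\ge\La^{C_0}$,
\[
\EE\,\#\{1\le s\le\tau:\orb(A_s)\ge2\gamma\}\le\La^{C_0}.
\]
\end{proposition}

\begin{proof}
Call $s$ \emph{good} if $s<\tau$ and $y_s\ge\gamma$. By Lemma~\ref{le:pz}, it suffices to show that the expected number of good times is $\lesssim1$.

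Consider a run of kind I and a time $s<\tau$. Let $N$ be the number of short cycles of $X_s$. Lemma~\ref{le:shape}, \eqref{eq:Bk} and \eqref{eq:wlow} give $1/2\le n^{3\gamma\La^3}(2n)^L2^{-N}$. Hence
\begin{equation}\label{eq:gas}
G(X_s)\le LN\le\La^7\gamma,\qquad M(X_s)\ge n/2.
\end{equation}

Suppose first that $\gamma<\La^{15}$. The smallest long length has an entry cycle, and its parent is fixed with probability at least $1/G$. So $Y(X_s)\ge\La^{-22}$ for all $s<\tau$, and Lemma~\ref{le:tests}\,i) gives $\EE\tau\lesssim1$.

Now suppose that $\gamma\ge\La^{15}$, and let $\ell=\lfloor\gamma/\La^6\rfloor$. Call $s<\tau$ \emph{costly} if it is a drop, or if $y_s\ge\gamma/2$ and $\Gamma(X_s)>\ell/\La^{20}$. In the second case $\beta\lesssim Y(X_s)$, by \eqref{eq:YG} and \eqref{eq:gas}. So Lemma~\ref{le:tests} shows that the expected number of costly times is $\lesssim1$. By Lemma~\ref{le:frag}, each good time $s$ has conditional probability at least $1/2$ that $[s,s+100\La]$ contains $\tau$ or a costly time. The expected number of good times is therefore at most
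\[
2(100\La+1)\big(1+\EE\,\#\{\text{costly times}\}\big)\lesssim1.
\]

Finally, consider a run of kind II. By Lemma~\ref{le:pl} there is a constant $C_1$ such that, for $v\ge\La^{C_1+16}$, every good time satisfies $J(X_s)\ge v/\La^{C_1}$ or $M(X_s)\ge v/\La^{C_1}$. The expected number of times with the first property is $\lesssim1$, by Lemma~\ref{le:tests}\,iii). For the others we repeat the preceding argument with $\ell=\lfloor v/\La^{C_1+16}\rfloor\le\gamma/\La^6$, using $G\le n=\La^9\gamma$ in place of \eqref{eq:gas}.
\end{proof}

\subsection{Close to equilibrium}
Let $P$ be the kernel of $(X_s)$. Variances of functions of the type are taken under $\pi$ unless indicated otherwise.

\begin{lemma}\label{le:poincare}
For every fixed integer $a\ge1$ there is a constant $C$ such that, for every function $f$ with $|f|\le1$, the function $g=Pf$ satisfies
\[
\Var g\le\La^C(\Var f-\Var g)+e^{-\La^a}.
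\]
\end{lemma}

\begin{proof}
Let $U=\La^{a+1}$. Call a quantity \emph{tiny} if it is $O(n^Ce^{-cU})$. We use the $x_d$ with $d\ge2$ as coordinates, so that $y$ is determined by the total size $n$.

\emph{Localization.} Let $x^*$ be the positive real sequence with $m_d^*=r_d^*S_d^*$ for $d\ge2$ and $\sum_dm_d^*=n$. It is obtained by recursion on $d$ and scaling. Since $\sum_{d\ge2}r_d^*\le1/4$, we have $y^*\ge3n/4$ and $x_d^*=\Theta(n\rho^d/d)$. For any real vector $x$ of total size $n$,
\[
m_d-m_d^*=d(x_d-\nu_d)-r_d^*\sum_{e\nmid d}(m_e-m_e^*)\qquad(d\ge2).
\]
Summing absolute values over $d$ and substituting back gives
\begin{equation}\label{eq:inverse}
|x_d-x_d^*|\le|x_d-\nu_d|+2r_d^*\sum_{e\ge2}e\,|x_e-\nu_e|.
\end{equation}

By Proposition~\ref{pro:pi}, a cycle longer than $U$ has tiny probability. There are at most $n^U$ types without one. By \eqref{eq:prod}, each type with $|x_d-\nu_d|>U^2(\sqrt{\nu_d}+1)$ for some $2\le d\le U$ has probability $O(n^{3/2}e^{-cU^2})$. Let $\cR_j$ be the set of types with no cycle longer than $U$ and
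\[
|x_d-x_d^*|\le jW(\sqrt{x_d^*}+1)\qquad(2\le d\le U).
\]
If $W$ is a sufficiently large power of $\La$, then \eqref{eq:inverse} shows that the complement of $\cR_1$ has tiny probability.

\emph{Comparison with a product measure.} Let $D=\lfloor\log n/(2\log(1/\rho))\rfloor$. Call $d$ \emph{low} if $2\le d\le D$, and \emph{high} if $D<d\le U$. Then $\sqrt n\lesssim x_d^*$ for low $d$, and $x_d^*\lesssim\sqrt n$ for high $d$. For low $d$ put $\xi_d=(x_d-\nu_d)/\sqrt{x_d^*}$, where $\nu_d$ is now evaluated with $x_e=x_e^*$ for all $e>D$. The vector $\xi$ is a linear function of the normalized low coordinates $(x_d-x_d^*)/\sqrt{x_d^*}$. This map has norm $\lesssim1$. So does its inverse, by the computation leading to \eqref{eq:inverse}, restricted to low $d$.

Let $Z$ be the Gaussian vector of low coordinates for which $\xi$ is standard normal, and let $\vartheta$ be independent and uniform on the unit cube. Let $\varpi$ be the law with low coordinates $\lfloor Z+\vartheta\rfloor$ and independent Poisson$(x_d^*)$ high coordinates. After enlarging $W$, the complement of $\cR_1$ is tiny under $\varpi$ too. We claim that
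\begin{equation}\label{eq:compare}
\pi(x)=(1+o(1))\,\varpi(x)\qquad\text{uniformly on }\cR_3.
\end{equation}

Indeed, on $\cR_3$ we have $S_d=S_d^*(1+\tilde O(n^{-1/2}))$. So in \eqref{eq:prod} the factors $1/y$, $\prod\mu_d/S_d$, $\Poi(y;y)$ and those with $d>U$ are constant up to $1+o(1)$. For high $d$, replacing $\nu_d$ by $x_d^*$ changes $\log\Poi(x_d;\nu_d)$ by $\tilde O(n^{-1/4})$. The high coordinates move each $S_d$ by $\tilde O(n^{1/4})$. Hence for low $d$, Stirling's formula gives
\[
\Poi(x_d;\nu_d)=(1+\tilde O(n^{-1/4}))\,c_d\,e^{-\xi_d^2/2},
\]
with $c_d$ independent of $x$. Within bounded distance of $\cR_3$, the density of $Z$ varies by a factor $1+o(1)$ over each unit cube. Thus $\pi/\varpi$ is asymptotically constant on $\cR_3$. Both measures give this set mass $1-o(1)$, which proves \eqref{eq:compare}.

Let $x[d]$ be obtained from $x$ by merging $d$ fixed points into a $d$-cycle, so that $x[1]=x$. Extend $g$ by zero to vectors that are not types. We use the Gaussian and Poisson Poincar\'e inequalities, the Efron--Stein inequality and tensorization; see \cite{BLM}.

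For the low coordinates, the Efron--Stein inequality bounds the variance of $g(\lfloor Z+\vartheta\rfloor)$ given $Z$ by the sum of the mean squared unit increments of $g$. The conditional mean given $Z$ has as partial derivatives averages of these same increments, and we apply the Gaussian Poincar\'e inequality to it. For a high coordinate $d$, the Poisson inequality has the constant $x_d^*$. Together with \eqref{eq:compare}, this gives, up to a tiny additive error,
\begin{align*}
\Var g&\lesssim\sum_{x\in\cR_2}\sum_{d=2}^Ux_d^*\,\pi(x)\big(g(x[d])-g(x)\big)^2\\
&\lesssim\sum_{x\in\cR_2}\sum_{j=2}^Ux_j^*\,\pi(x)\big(g(x[j])-g(x[j-1])\big)^2.
\end{align*}
In the second step we telescoped and used $x_d^*=O(x_j^*)$ for $j\le d$.

\emph{Changing one star.} Let $F(T)$ be the average of $f$ over the automorphisms of $T$, so that $g(x)=\EE_xF$. Fix $x\in\cR_2$ and $j$, and write $x'=x[j]$ and $x''=x[j-1]$. In the stationary regime, the permutation of the leaves of a fixed $j$-star is uniform, given $T$ and the rest of $\sigma$. Changing it from the form counted by $a_j$ to the form counted by $b_j$ turns $x'$ into $x''$ and does not change $F$. Hence
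\[
\pi(x')\,\EE_{x'}[Fa_j]/p_j=\pi(x'')\,\EE_{x''}[Fb_j]/q_j.
\]
The same identity holds with $1$ in place of $F$, and we denote its common value by $Q$. By Lemma~\ref{le:stars} and \eqref{eq:compare}, we have $Q\ge c\,\pi(x')x'_j\ge c'x_j^*\pi(x)$. Dividing the two identities yields
\[
g(x')-g(x'')=\frac{\Cov_{x''}(F,b_j)}{\EE_{x''}b_j}-\frac{\Cov_{x'}(F,a_j)}{\EE_{x'}a_j}.
\]
The Cauchy--Schwarz inequality and the variance bounds of Lemma~\ref{le:stars} now give
\[
Q\,(g(x')-g(x''))^2\lesssim\pi(x')\Var_{x'}F+\pi(x'')\Var_{x''}F.
\]
We sum over $x$ and $j$. This completes the proof, because
\[
\sum_x\pi(x)\Var_xF=\Var F-\Var g\le\Var f-\Var g.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Fix $t=\La^{C_0+2}$. By Proposition~\ref{pro:run} and Markov's inequality, every run considered below satisfies
\begin{equation}\label{eq:runend}
\PP\big(\tau=t\text{ and }\orb(A_s)\ge2\gamma\text{ for all }1\le s\le t\big)\le\La^{-2}.
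\end{equation}

We first let the tree of fixed points grow. Suppose that the current type has $g\le n/\La^7$ fixed points, and put $\gamma=\max(1,g/(20\La))$. Call it a \emph{violation} if a later tree has fewer than $2\gamma$ orbits. This is impossible if $\gamma=1$. Otherwise, by \eqref{eq:floor}, it happens within $n$ steps with probability at most $2n^{-4}$.

Split the subsequent steps into blocks of length $t+2$, and start a run of kind I in each. If $\tau<t$, then $\orb(A_{\tau+1})>\gamma\La^3$ with probability at least $t^{-2}$. By Lemma~\ref{le:pz}, we then have $y_{\tau+1}\ge\gamma\La^3/2\ge2g$ with probability at least $1/(8\La)$. In view of \eqref{eq:runend}, each block has conditional probability at least $1/(32\La t^2)$ of producing either $2g$ fixed points or a violation. So we see $2g$ fixed points within $t^2\La^3$ blocks, except with probability $O(n^{-4})$.

Every automorphism fixes the root, so initially $g\ge1$. After at most $2\La$ doublings we reach a type with at least $n/\La^7$ fixed points. By \eqref{eq:floor}, with probability $1-o(1)$ the next $n$ trees all have at least $2n/\La^9$ orbits.

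Next we reduce $V$, which is at most $2n$. We perform consecutive runs of kind II with $v=n,n/2,n/4,\dots$, as long as $v\ge t$. There are at most $2\La$ of them. By \eqref{eq:runend}, with probability $1-o(1)$ each of them ends with $V\le v$. We have thus shown that, from any initial tree, the chain reaches a type $x$ with $V(x)\le2t$ within $\La^{O(1)}$ steps, with probability $1-o(1)$.

Finally, apply Lemma~\ref{le:poincare} with $a=C_0+3$ to $f,Pf,P^2f,\dots$, where $|f|\le1$. Induction gives $\Var(P^sf)\le(1+\La^{-C})^{-s}+e^{-\La^a}$. Hence for $s\ge2\La^{C+a}$,
\[
|P^sf(x)-\pi(f)|^2\le e^{V(x)}\Var(P^sf)\le2e^{2t-\La^a}=o(1).
\]
By the strong Markov property, the law of $X_s$ is within total variation distance $o(1)$ of $\pi$ for some $s=\La^{O(1)}$, uniformly in the initial tree. Then $A_{s+1}$ is within the same distance of $\mathsf U_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:lower}]
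Start from a path with $n-\lfloor n/200\rfloor$ vertices, rooted at one end, with $\lfloor n/200\rfloor$ leaves added at the root. Then $y_0\ge0.995n$. By \eqref{eq:flat}, every shape has probability at most $e^{-0.99n}$ at all times $s\ge1$. Hence $\PP(X_s=x)\le e^{-0.99n}w(x)$.

We use $S_d\le n$ and $(n2^{-d}/d)^{x_d}/x_d!\le\exp(n2^{-d}/d)$ in \eqref{eq:w}. For $y\le n/4$ this gives
\[
\log w(x)\le y+(n-y)\log2+n(\log2-\tfrac12)\le0.97n.
\]
There are $e^{O(\sqrt n)}$ types. So $\PP(y_s\le n/4)$ is negligible, uniformly in $s$.

Let $v$ be one of the added leaves, and let $\ell_s$ be its period under $\sigma_s$. Then $\EE\log\ell_0\ge\log n-7$. Suppose that $y_s>n/4$, and follow the path from $v$ to the root in $T_{s+1}$. Each time the period decreases, the next vertex is fixed with probability at least $1/4$. So the expected number of decreases is at most $4$.

If the period decreases by a factor $k$, then the class at that step has at least $k$ elements. The corresponding factor $U$ in (W1) satisfies $\EE\log U\ge\log k-1$. These ratios $k$ multiply to $\ell_s$. Thus the conditional mean of $\log\ell_{s+1}$ is at least $\log\ell_s-4$, and
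\[
\EE\log(n/\ell_s)\le8+4s\qquad(s\le n).
\]
For $s=\lfloor(\log n)/40\rfloor$, Markov's inequality shows that $\ell_s>\sqrt n$ with probability at least $3/4$. By Proposition~\ref{pro:pi}, such a cycle has probability $o(1)$ under $\pi$. Since $X_s$ is generated from $A_s$, the law of $A_s$ has distance at least $3/4-o(1)$ from $\mathsf U_n$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} M. Ab\'ert and B. Vir\'ag. Dimension and randomness in groups acting on rooted trees. \emph{J. Amer. Math. Soc.} 18 (2005), 157--192.
\bibitem{AF} D. Aldous and J. Fill. \emph{Reversible Markov Chains and Random Walks on Graphs}. Unfinished monograph, 2002.
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e. \emph{Logarithmic Combinatorial Structures: A Probabilistic Approach}. EMS, 2003.
\bibitem{BD} L. Bartholdi and P. Diaconis. An algorithm for uniform generation of unlabeled (P\'olya) trees. \emph{Forum Math. Sigma} 14 (2026), e76. Section numbers refer to arXiv:2411.17613.
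\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Ch} W.-K. Chen. \emph{Mixing Times for Burnside Processes}. Master's thesis, National Chiao Tung University, 2006.
\bibitem{Di} P. Diaconis. Analysis of a Bose--Einstein Markov chain. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 409--418.
\bibitem{DLR} P. Diaconis, A. Lin and A. Ram. A curiously slowly mixing Markov chain. arXiv:2511.01245.
\bibitem{Fe} I. Z. Feng. The dual Burnside process. \emph{J. Theoret. Probab.} 39 (2026), article 78.
\bibitem{FP} I. Z. Feng and J. E. Paguyo. Analysis of a twisted Bose--Einstein Markov chain with applications to sampling Catalan structures. arXiv:2605.16244.
\bibitem{FuP} \'E. Fusy and C. Pivoteau. Leap generators for composition schemes. arXiv:2605.06471.
\bibitem{GJW} B. Gittenberger, E. Y. Jin and M. Wallner. On the shape of random P\'olya structures. arXiv:1707.02144.
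\bibitem{GJ} L. A. Goldberg and M. Jerrum. The `Burnside process' converges slowly. \emph{Combin. Probab. Comput.} 11 (2002), 21--34.
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988), 31--59.
\bibitem{Ho} M. Howes. Limit profiles and cutoff for the Burnside process on Sylow double cosets. arXiv:2511.01058.
\bibitem{Ja} C. Jarzynski. Nonequilibrium equality for free energy differences. \emph{Phys. Rev. Lett.} 78 (1997), 2690--2693.
\bibitem{Je} M. Jerrum. Uniform sampling modulo a group of symmetries using Markov chain simulation. In \emph{Expanding Graphs}, DIMACS Series 10, AMS, 1993, 37--47.
\bibitem{Ot} R. Otter. The number of trees. \emph{Ann. of Math.} 49 (1948), 583--599.
\bibitem{Pa} J. E. Paguyo. Mixing times of a Burnside process Markov chain on set partitions. arXiv:2207.14269.
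\bibitem{PS} K. Panagiotou and B. Stufler. Scaling limits of random P\'olya trees. \emph{Probab. Theory Related Fields} 170 (2018), 801--820.
\bibitem{Po} G. P\'olya. Kombinatorische Anzahlbestimmungen f\"ur Gruppen, Graphen und chemische Verbindungen. \emph{Acta Math.} 68 (1937), 145--254.
\bibitem{RW} M. R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.} 185 (2001), 564--603.
\bibitem{St} B. Stufler. Linear time sampling of P\'olya trees. arXiv:2606.23439.
\end{thebibliography}

\end{document}
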